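\documentclass[12pt]{article}
\usepackage{amsmath,mathrsfs,amssymb,amsthm,times}

\def\dd#1{{\,\rm d}#1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\title{A prefix identity and a short proof of the central limit
theorem for ordered factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Splitting an ordered factorization after its $m$-th factor expresses
the distribution of the number of factors through a random walk. This
gives a short, self-contained proof of the central limit theorem of
Hwang and Janson, with convergence of all moments and including the
periodic case. No Tauberian theorem or complex analysis is used.
\end{abstract}

\section{Introduction}

Fix a set $\mathscr{P}\subseteq\{2,3,\dots\}$. A \emph{factorization}
is a finite sequence $(p_1,\dots,p_m)$ of elements of $\mathscr{P}$;
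the empty sequence is allowed and has product $1$. For real $N>0$, let
$A(N)$ count the factorizations with product at most $N$, and let
$A_m(N)$ count those among them that have exactly $m$ factors. For
$N\ge1$, let $Y_N$ be the number of factors of a uniformly chosen one,
so that $\PP(Y_N=m)=A_m(N)/A(N)$.

Write
\[
    \mathcal{P}(s):=\sum_{p\in\mathscr{P}}p^{-s},
\]
and let $\kappa\ge-\infty$ be the abscissa of convergence of this
series. The purpose of this note is to give a simpler proof of the
following theorem of Hwang and Janson \cite{HJ11}.

\begin{thm}\label{T:main}
Suppose that $|\mathscr{P}|\ge2$ and $1<\mathcal{P}(\kappa)\le\infty$.
Let $\rho>\max\{\kappa,0\}$ be the root of $\mathcal{P}(\rho)=1$, and
put
\[
    \mu:=-\frac1{\mathcal{P}'(\rho)},\qquad
    \sigma^2:=\mu^3\mathcal{P}''(\rho)-\mu .
\]
Then, as $N\to\infty$,
\[
    Z_N:=\frac{Y_N-\mu\log N}{\sigma\sqrt{\log N}}
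    \stackrel{d}{\to}\mathscr{N}(0,1),
\]
and every moment of $Z_N$ tends to the corresponding standard normal
moment. In particular, $\E Y_N=\mu\log N+o(\sqrt{\log N})$ and
$\operatorname{Var}Y_N\sim\sigma^2\log N$.
\end{thm}

The root exists and is unique because, on the half-line
$s>\max\{\kappa,0\}$, the function $\mathcal{P}(s)$ decreases
continuously and strictly from a limit greater than $1$ to $0$.

The study of $A(N)$ goes back to Kalm\'ar \cite{Kalmar31} for
$\mathscr{P}=\{2,3,\dots\}$, and Erd\H os \cite{Erdos41} treated
general sets of factors. Hwang \cite{Hwang00} proved asymptotic
normality for $\mathscr{P}=\{2,3,\dots\}$ using a zero-free region.
The proof of the general theorem in \cite{HJ11} forms a Dirichlet
series for each centered moment, finds its pole at $\rho$ by a
recurrence, and applies Delange's Tauberian theorem. Odd moments need
auxiliary series with a branch singularity; a gap at this point was
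filled in \cite{HJ13}. The periodic case, in which $\mathscr{P}$
consists of powers of one integer, needs a separate singularity
analysis. Morris \cite{Morris15} later adapted this method to the
Euclidean algorithm. I know of no simpler proof of
Theorem~\ref{T:main} in the literature.

The proof given here computes no moments. Let $X,X_1,X_2,\dots$ be
independent, with $\PP(X=\log p)=p^{-\rho}$ for $p\in\mathscr{P}$, and
put
\[
    S_m:=X_1+\dots+X_m,\qquad
    g(x):=e^{-\rho x}A(e^x)\quad(x\in\mathbb{R}).
\]
Note that $g(x)=0$ for $x<0$. The starting point is an exact formula.

\begin{prop}[Prefix identity]\label{P:prefix}
For all $m\ge0$ and $t=\log N\ge0$,
\begin{equation}\label{E:prefix}
    \PP(Y_N\ge m)=\frac{\E\,g(t-S_m)}{g(t)}.
\end{equation}
\end{prop}

Let $G$ be the closure of the additive group generated by the numbers
$\log p$, $p\in\mathscr{P}$. Being a nonzero closed subgroup of
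$\mathbb{R}$, it is either $\mathbb{R}$ or $h\mathbb{Z}$ for some
$h>0$.

\begin{prop}\label{P:limit}
The function $g$ is bounded, and $g(x)$ tends to a limit $R>0$ as
$x\to\infty$ in $G$.
\end{prop}

Together these say that $\PP(Y_N\ge m)$ is close to $\PP(S_m\le t)$, so
that the classical central limit theorem applies. The inequality that
bounds $g$ also bounds the exponential moments of $Z_N$, and this gives
all moments at once. Both propositions are proved in full below. The
only limit theorem of any depth that is quoted is the central limit
theorem for independent, identically distributed variables of finite
positive variance.

The ingredients are classical. Proposition~\ref{P:limit} is due to
Erd\H os \cite{Erdos41} in the nonperiodic case, and is also an
instance of the key renewal theorem \cite[Ch.~XI]{Feller71}. Its proof
here follows the usual plan of renewal theory \cite{EFP49,Feller71}.
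The symmetry step is a finite form of the known derivation of the
Choquet--Deny theorem from the Hewitt--Savage zero-one law; see
\cite{Lindvall77} for a related use of that law. Turning a sum over
words into an expectation for a random walk is a standard change of
measure, used for tries in \cite{Janson12}. The closest probabilistic
antecedent that I know is Samuels's theorem \cite{Samuels71} that the
generations in an age-dependent branching process are asymptotically
normally distributed; $Y_N$ is a generation number in the tree of
factorizations. What this note adds is the reduction of
Theorem~\ref{T:main} to \eqref{E:prefix} and to the bound
\eqref{E:bound} below.

\section{Random walks, the prefix identity, and proofs}

\paragraph{An upper bound.}
For real $s>0$ with $\mathcal{P}(s)<\infty$, let $\E_s$ denote
expectation when the steps of the walk take the value $\log p$ with
probability $p^{-s}/\mathcal{P}(s)$. Thus $\E=\E_\rho$. The first $m$
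steps are $\log p_1,\dots,\log p_m$ with probability
$\mathcal{P}(s)^{-m}(p_1\cdots p_m)^{-s}$, so
\begin{equation}\label{E:tilt}
    \mathcal{P}(s)^{-m}A_m(e^x)=\E_s\bigl[e^{sS_m};\,S_m\le x\bigr].
\end{equation}
Every step is at least $\log2$. Hence the sum of $e^{sS_m}$ over all
$m$ with $S_m\le x$, read from its last term backwards, is at most
$e^{sx}(1+2^{-s}+4^{-s}+\cdots)$. Summing \eqref{E:tilt} over $m$ gives
\begin{equation}\label{E:bound}
    \sum_{m\ge0}\mathcal{P}(s)^{-m}A_m(e^x)\le\frac{e^{sx}}{1-2^{-s}}.
\end{equation}
With $s=\rho$ this shows that $0\le g\le C:=1/(1-2^{-\rho})$. We also
record that
\begin{equation}\label{E:step}
    \E X=-\mathcal{P}'(\rho)=\frac1\mu,\qquad
    \operatorname{Var}X=\mathcal{P}''(\rho)-\frac1{\mu^2}
    =\frac{\sigma^2}{\mu^3}.
\end{equation}
Since $|\mathscr{P}|\ge2$, the step $X$ is not constant, and so
$\sigma^2>0$.

\paragraph{Proof of Proposition~\ref{P:prefix}.}
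A factorization with at least $m$ factors and product at most $e^x$
consists of a prefix $(p_1,\dots,p_m)$ followed by an arbitrary
factorization with product at most $e^x/(p_1\cdots p_m)$. Therefore
\begin{equation}\label{E:split}
    e^{-\rho x}\sum_{j\ge m}A_j(e^x)
    =\sum_{p_1,\dots,p_m\in\mathscr{P}}
    \frac{g\bigl(x-\log(p_1\cdots p_m)\bigr)}{(p_1\cdots p_m)^{\rho}}
    =\E\,g(x-S_m).
\end{equation}
Take $x=t$ and divide by $g(t)=e^{-\rho t}A(N)$. \qed

\paragraph{Proof of Proposition~\ref{P:limit}.}
By \eqref{E:split} and \eqref{E:tilt},
\begin{equation}\label{E:renewal}
    g(x)-\E\,g(x-S_m)
    =\sum_{0\le j<m}\E\bigl[e^{-\rho(x-S_j)};\,S_j\le x\bigr].
\end{equation}
For fixed $m$ this tends to $0$ as $x\to\infty$, by bounded
convergence.

We first show that the additive group
\[
    H:=\{y\in\mathbb{R}\,:\,g(x-y)-g(x)\to0\text{ as }x\to\infty\}
\]
contains $G$. Fix $p\in\mathscr{P}$ and $m\ge1$, and put $q:=p^{-\rho}$.
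The number $K$ of indices $i\le m$ with $X_i=\log p$ is binomial with
parameters $m$ and $q$. By symmetry,
$\E[K\,g(x-S_m)]=mq\,\E\,g(x-\log p-S_{m-1})$, whence
\[
    \bigl|\E\,g(x-\log p-S_{m-1})-\E\,g(x-S_m)\bigr|
    \le C\,\E\Bigl|\frac K{mq}-1\Bigr|\le\frac C{\sqrt{mq}}.
\]
By \eqref{E:renewal}, the left side is $|g(x-\log p)-g(x)|+o(1)$ as
$x\to\infty$. Since $m$ is arbitrary, $\log p\in H$. If $G=h\mathbb{Z}$,
this proves $G\subseteq H$. If $G=\mathbb{R}$, then $H$ is dense, so
for any real $y$ and $\varepsilon>0$ there are $y'\le y\le y''$ with
$y',y''\in H$ and $y''-y'\le\varepsilon$. As $A$ is nondecreasing,
\[
    e^{-\rho\varepsilon}g(x-y'')\le g(x-y)
    \le e^{\rho\varepsilon}g(x-y').
\]
Letting $x\to\infty$ and then $\varepsilon\to0$ gives $y\in H$, since
$g$ is bounded.

In the rest of this proof, integrals are taken over $G$; if
$G=h\mathbb{Z}$, an integral means $h$ times a sum. The case $m=1$ of
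\eqref{E:renewal} says that $g(u)-\E\,g(u-X)$ equals $e^{-\rho u}$ for
$u\ge0$ and $0$ for $u<0$. Integrate this over $u\le x$, where $x\in G$.
Since $X\in G$, the two terms cancel except on $x-X<u\le x$, leaving
\[
    \E\int_{0\le y<X}g(x-y)\dd y=\int_{0\le u\le x}e^{-\rho u}\dd u .
\]
Now $\E\int_{0\le y<X}\dd y=\E X=1/\mu$ and $G\subseteq H$. By dominated
convergence, the left side is $g(x)/\mu+o(1)$. Hence
$g(x)\to R:=\mu\int_{u\ge0}e^{-\rho u}\dd u\in(0,\infty)$. \qed

\paragraph{Asymptotic normality.}
In proving Theorem~\ref{T:main} we may assume that $t=\log N$ lies in
$G$. Indeed, if $G=h\mathbb{Z}$, rounding $\log N$ down to a multiple
of $h$ leaves the set of factorizations unchanged. As
$0\le Y_N\le t/\log 2$, it changes $Z_N$ by $O(t^{-1/2})$ uniformly.

Fix $v\in\mathbb{R}$ and let $m:=\lceil\mu t+v\sigma\sqrt t\,\rceil$,
so that $\PP(Z_N\ge v)=\PP(Y_N\ge m)$. By \eqref{E:step}, the variable
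$t-S_m$ has mean $-v\sigma\sqrt t/\mu+O(1)$ and variance asymptotic to
$\sigma^2t/\mu^2$. The central limit theorem for $S_m$ gives
\[
    \frac{t-S_m}{\sigma\sqrt t/\mu}\stackrel{d}{\to}\mathscr{N}(-v,1).
\]
With $\Phi$ the standard normal distribution function, it follows that
for every fixed $L>0$,
\[
    \PP(t-S_m>L)\to1-\Phi(v),\qquad \PP(0\le t-S_m\le L)\to0 .
\]
The variable $t-S_m$ takes its values in $G$. The function $g$ is
bounded, vanishes on $(-\infty,0)$, and is arbitrarily close to $R$ on
$G\cap(L,\infty)$ when $L$ is large. Consequently
$\E\,g(t-S_m)\to R\,(1-\Phi(v))$. Since also $g(t)\to R>0$, the prefix
identity yields
\[
    \PP(Z_N\ge v)\to1-\Phi(v).
\]

\paragraph{Convergence of moments.}
Fix $z\in\mathbb{R}$ and put $s:=\rho+\mu z/(\sigma\sqrt t)$, which
exceeds $\max\{\kappa,0\}$ for large $t$. Dividing \eqref{E:bound},
with $x=t$, by $A(N)\sim Re^{\rho t}$ gives
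\[
    \E\,\mathcal{P}(s)^{-Y_N}=O\bigl(e^{(s-\rho)t}\bigr)
    =O\bigl(e^{\mu z\sqrt t/\sigma}\bigr).
\]
By Taylor's formula, $-\log\mathcal{P}(s)=z/(\sigma\sqrt t)+O(1/t)$.
Since $Y_N\le t/\log2$, we have
$\mathcal{P}(s)^{-Y_N}=\exp\bigl(zY_N/(\sigma\sqrt t)+O(1)\bigr)$
uniformly, and thus
\begin{equation}\label{E:mgf}
    \E\,e^{zZ_N}=O(1).
\end{equation}
Taking $z=\pm1$ shows that $\E\,e^{|Z_N|}$ is bounded. Every power of
$Z_N$ is therefore uniformly integrable, so the convergence in
distribution implies convergence of all moments. The first two moments
give the stated mean and variance, and Theorem~\ref{T:main} is proved.
\qed

\section{Conclusions and additional remarks}

Since \eqref{E:mgf} holds for every real $z$, the proof gives somewhat
more than convergence of moments: by uniform integrability again,
\[
    \E\,e^{zZ_N}\to e^{z^2/2}\qquad(z\in\mathbb{R}).
\]
Absolute moments of every order $\beta\ge0$ converge for the same
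reason.

Values of $\mathcal{P}(s)$ with $s<\rho$ were needed only for the
moments. Asymptotic normality therefore holds whenever
$|\mathscr{P}|\ge2$, $\mathcal{P}(\rho)=1$ and
$\sum_{p\in\mathscr{P}}p^{-\rho}(\log p)^2<\infty$, with $\mu$ and
$\sigma^2$ defined by \eqref{E:step}. This includes the boundary case
$\rho=\kappa$, which lies outside the hypotheses of
Theorem~\ref{T:main}.

The argument also covers the weighted version mentioned in
\cite{HJ11}. Let $\mathcal{P}(s)=\sum_{p\in\mathscr{P}}c_p\,p^{-s}$,
where $c_p>0$, $|\mathscr{P}|\ge2$, and $\mathcal{P}(\rho)=1$ for some
$\rho>\max\{\kappa,0\}$. Give $(p_1,\dots,p_m)$ the weight
$c_{p_1}\cdots c_{p_m}$. It suffices to read $A$ and $A_m$ as total
weights and to replace $p^{-s}$ by $c_p\,p^{-s}$ in the law of the
steps.

Like the Tauberian proof, this one gives no rate of convergence to the
normal law. By \eqref{E:prefix} and the Berry--Esseen theorem, a rate
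would follow from a quantitative form of Proposition~\ref{P:limit},
that is, from an error term for $A(N)$ alone.

\end{document}
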